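# A short proof of the enumeration of annular non-crossing partitions of type B

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goulden, Nica and Oancea determined the rank generating function, the zeta polynomial and the Möbius function of the poset $NC^{(B)}(p,q)$. We give a short, self-contained proof of their result in its strongest form, which counts multichains with prescribed ranks. Removing one letter from a signed permutation gives a linear recurrence for the number of multichains, and this is the first-return recurrence of a lattice walk.

## 1. Introduction

### 1.1 The theorem

Let $B_n$ be the group of permutations $w$ of the letters $\pm1,\dots,\pm n$ with $w(-y)=-w(y)$, composed from right to left. For a word $U=y_1\cdots y_r$ whose letters have distinct absolute values, put
$$(\!(U)\!)=(y_1,\dots,y_r)(-y_1,\dots,-y_r),\qquad [U]=(y_1,\dots,y_r,-y_1,\dots,-y_r).$$
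These are a *paired cycle* and a *balanced cycle* of *size* $r$. Every element of $B_n$ splits into disjoint cycles of these two kinds, where a fixed pair $\pm y$ counts as the paired cycle $(\!(y)\!)$. The kinds and sizes of the cycles determine the conjugacy class.

The *reflections* are the elements $(\!(yz)\!)$ and $[y]$. Let $\ell(w)$ be the least number of reflections with product $w$, and write $u\le w$ if $\ell(u)+\ell(u^{-1}w)=\ell(w)$. Then
$$NC^{(B)}(p,q)\cong\{w\in B_{p+q}: w\le\gamma_{p,q}\},\qquad \gamma_{p,q}=[1,\dots,p]\,[p+1,\dots,p+q],$$
with rank function $\ell$. This identification [NO, Theorem 1.4] is also the starting point of [GNO]. The Appendix recalls it and gives a short proof.

Fix $m\ge1$. Call a factorization $w=w_1\cdots w_m$ in $B_n$ *minimal* if $\sum_i\ell(w_i)=\ell(w)$, and set
$$F(w)=\sum_{w=w_1\cdots w_m\ \text{minimal}}x_1^{\ell(w_1)}\cdots x_m^{\ell(w_m)}.$$
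Putting $\pi_i=w_1\cdots w_i$ identifies minimal factorizations with multichains $\pi_1\le\dots\le\pi_{m-1}\le w$. So $F(w)$ counts these multichains by their rank jumps. It depends only on the conjugacy class of $w$.

Let $e_d$ be the $d$th elementary symmetric polynomial in $x_1,\dots,x_m$. Let $W_r(c)$ be the coefficient of $z^{r+c}$ in $\big(\sum_d e_dz^d\big)^r=\prod_i(1+x_iz)^r$, that is,
$$W_r(c)=\sum_{k_1+\dots+k_m=r+c}\ \prod_{i=1}^m\binom r{k_i}x_i^{k_i}.$$

**Theorem 1** (Goulden–Nica–Oancea). *For all $p,q\ge0$,*
$$F(\gamma_{p,q})=W_p(0)\,W_q(0)+\sum_{c\ge1}2c\,W_p(-c)\,W_q(c).$$

This is the count given by [GNO, Proposition 5.1]. The main formulas of that paper are specializations of it.

**Corollary 2.** *Let $p,q\ge1$ and $P=NC^{(B)}(p,q)$.*

*(i) The rank generating function of $P$ is*
$$\sum_{a,b\ge0}\binom pa^2\binom qb^2x^{a+b}+\sum_{c\ge1}\sum_{a,b\ge0}2c\binom pa\binom p{a+c}\binom qb\binom q{b+c}x^{p+q-a-b-c}.$$

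*(ii) The zeta polynomial of $P$ is*
$$Z(m)=\binom{mp}p\binom{mq}q+\sum_{c=1}^p2c\binom{mp}{p-c}\binom{mq}{q+c}
=\Big(1+\frac{2(m-1)pq}{m(p+q)}\Big)\binom{mp}p\binom{mq}q.$$

*(iii) The Möbius function of $P$ satisfies*
$$\begin{aligned}(-1)^{p+q}\mu(\hat0,\hat1)&=\binom{2p-1}p\binom{2q-1}q+\sum_{c=1}^p2c\binom{2p-c-1}{p-1}\binom{2q+c-1}{q-1}\\&=\Big(1+\frac{4pq}{p+q}\Big)\binom{2p-1}p\binom{2q-1}q.\end{aligned}$$

*(iv) $P$ has $\big(1+\frac{pq}{p+q}\big)\binom{2p}p\binom{2q}q$ elements and $\big(1+\frac{2pq}{p+q}\big)\binom{p+q}pp^pq^q$ maximal chains.*

### 1.2 Previous work

For the disc, the corresponding results are due to Kreweras [Kr] and Edelman [E] in type A, and to Reiner [R] in type B.

The only earlier proof of Theorem 1 that I know is the one in [GNO]. It has three ingredients:

- the planar model of the poset, with structural results about it from [NO];
- Reiner's enumeration, for the multichains that never connect the two circles;
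- a bijection, based on the cycle lemma, between the remaining multichains and pairs of strings with $m-1$ kinds of right parentheses and a marked cyclic shift.

For $m=2$, the check that the two maps of this bijection are mutually inverse is left to the reader. For general $m$ the argument is outlined.

Later papers take the result as input. Kim, Seo and Shin [KSS] give the closed form for maximal chains and relate it to minimal transitive factorizations. Cainelli, Paolini and Zaccaria [CPZ, §4] put the zeta polynomial of [GNO] in closed form and deduce its type D analogue. The sum over $c$ in (ii) is twice the two-cycle case of the constellation formula of Bousquet-Mélou and Schaeffer [BS], which we do not use.

### 1.3 What is new

The formulas are known. The contribution is the proof of Theorem 1, which is all of Section 2. It starts from the definition of $\ell$ and relies on no outside result. It needs no planar model and no encoding of multichains. Reiner's formula is not an input, since it comes out as the case $p=0$ of the same recurrence. The proof is not bijective.

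Section 3 deduces Corollary 2, using a telescoping sum where [GNO] uses Dixon's ${}_3F_2$ theorem. Section 4 is not needed for the main theorem. It shows that the same recurrence gives the two further results of [GNO]: the count by connectivity and the case of several circles.

The tools are classical. The group algebra identity in Lemma 3 is the type B form of an identity of Jucys [J]. For symmetric groups, recurrences obtained from Jucys–Murphy elements by removing the largest letter appear in [MN], [F] and [GGN], and Lemma 4 is essentially the top-coefficient formula of Matsumoto and Novak [MN]. Sums over pairs of walks, like the one in Theorem 1, also occur in the enumeration of planar maps with two boundaries; see [BG].

## 2. Proof of Theorem 1

### 2.1 Four moves

For a letter $y\ne n$, let $t_y$ be the reflection that exchanges $n$ and $y$. If $U,V$ are words and $y$ is the first letter of $U$, then
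$$\begin{aligned}
&\text{(M1)}& t_y\,(\!(nVU)\!)&=(\!(nV)\!)\,(\!(U)\!),\\
&\text{(M2)}& t_{-y}\,[nVU]&=[nV]\,(\!(U)\!),\\
&\text{(M3)}& t_y\,[nVU]&=(\!(nV)\!)\,[U],\\
&\text{(M4)}& t_{-y}\,[nV]\,[U]&=(\!(nVU)\!).
\end{aligned}$$
To check these, follow the last letter of $nV$ and the last letter of $U$. The word $V$ may be empty. The word $U$ may be empty only in M3, where we then take $y=-n$ and omit $[U]$.

A *move* is a passage $w\to tw$ given by one of these rules, with all other cycles unchanged. For every reflection $t$ that does not fix $n$, the passage $w\to tw$ is a move or the reverse of one, according to where $z=t(n)$ lies in $w$:

| cycle of $n$ | $z$ in the same cycle | $z$ in another paired cycle | $z$ in another balanced cycle |
|---|---|---|---|
| paired | M1 if $z$ is in the orbit of $n$; reverse M3 if $z=-n$; otherwise reverse M4 | reverse M1 | reverse M3 |
| balanced | M2 or M3 | reverse M2 | M4 |

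Each move raises the number of paired cycles by one. Any letter can play the role of $n$. So every reflection changes this number by $\pm1$, and some reflection raises it unless $w=1$. Hence
$$\ell(w)=n-\#\{\text{paired cycles of }w\},\tag{1}$$
and *the moves are exactly the passages $w\to t_yw$ that decrease $\ell$.*

### 2.2 Removing a letter

Identify $B_{n-1}$ with the stabilizer of $n$ in $B_n$. By (1), this preserves $\ell$.

**Lemma 3.** *For $w\in B_n$ we have $F(w)=\sum e_d\,F(v)$. The sum is over all sequences of $d\ge0$ moves that lead from $w$ to some $v\in B_{n-1}$, and $F(v)$ is computed in $B_{n-1}$.*

*Proof.* In the group algebra put $G_n(x)=\sum_{w\in B_n}x^{\ell(w)}w$ and $J=\sum_{y\ne n}t_y$. Each element of $B_n\setminus B_{n-1}$ is uniquely of the form $t_yv$ with $v\in B_{n-1}$. No move applies to $v$, so $\ell(t_yv)=\ell(v)+1$. Thus
$$G_n(x)=(1+xJ)\,G_{n-1}(x).$$
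Conjugation by $B_{n-1}$ permutes the $t_y$, so $J$ commutes with $B_{n-1}$. Therefore
$$G_n(x_1)\cdots G_n(x_m)=\sum_{d\ge0}e_d\,J^d\,G_{n-1}(x_1)\cdots G_{n-1}(x_m).$$

Take the part of degree $\ell(w)$ in the coefficient of $w$. On the left this is $F(w)$. On the right it comes from the products $w=t_{y_1}\cdots t_{y_d}\,v_1\cdots v_m$ with $d+\sum_i\ell(v_i)=\ell(w)$. By the triangle inequality, this equality holds exactly when $t_{y_1},\dots,t_{y_d}$ successively shorten $w$ and the factorization $v=v_1\cdots v_m$ is minimal. ∎

### 2.3 Walks

A *walk* is a finite sequence of integer steps $\ge-1$. Its *heights* are the partial sums $h_0=0,h_1,h_2,\dots$. A step $d-1$ has weight $e_d$, and the weight of a walk is the product of the weights of its steps. So $W_r(c)$ is the total weight of the $r$-step walks ending at height $c$.

**Descents.** A *$j$-descent* is a walk that ends on its first visit to height $-j$. The only $0$-descent is the empty walk. Let $D_r(j)$ be the total weight of the $j$-descents with $r$ steps. Cutting a $j$-descent at its first visits to $-1,-2,\dots$, and removing the first step of a $1$-descent, give respectively
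$$D_r(j)=\sum_{\substack{r_1+\dots+r_j=r\\ r_i\ge1}}D_{r_1}(1)\cdots D_{r_j}(1),\qquad D_r(1)=\sum_{j\ge0}e_j\,D_{r-1}(j).\tag{2}$$

We also use the cycle lemma [DM]:
$$r\,D_r(j)=j\,W_r(-j)\qquad(r,j\ge1).\tag{3}$$
To prove it, repeat the steps of an $r$-step walk ending at $-j$ periodically in both directions. The $r$ steps before time $k$ form a $j$-descent exactly when $h_k$ is below all earlier heights. Each integer is the height at exactly one such time. So exactly $j$ of the $r$ cyclic shifts are $j$-descents.

**Loops.** A *loop* is a nonempty walk that ends on its first return to height $0$. Its *jump* is its first step that ends at a height $\ge0$. Suppose the jump goes from $-i$ to $j$. Then the earlier steps, in reverse order, form an arbitrary $i$-descent, and the later steps form an arbitrary $j$-descent. So the loops with $s$ steps before the jump and $r$ steps after it have total weight
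$$L(s,r)=\sum_{i,j\ge0}D_s(i)\,e_{i+j+1}\,D_r(j).\tag{4}$$

For $p\ge1$ put
$$C_{p,q}=\sum_{c\ge1}W_q(c)\,D_p(c).$$
This is the total weight of the walks with $q+p$ steps such that $h_q,\dots,h_{q+p-1}>0$ and $h_{q+p}=0$. In particular $C_{p,0}=0$. For $q\ge1$, removing the first loop of a walk gives
$$W_q(0)=\sum_{s+r<q}L(s,r)\,W_{q-1-s-r}(0),\tag{5}$$
$$C_{p,q}=\sum_{s+r<q}L(s,r)\,C_{p,\,q-1-s-r}+\sum_{s<q}L(s,\,p+q-1-s).\tag{6}$$
Indeed, in (6) the first loop either ends by time $q$ or is the whole walk. A loop with $q+p$ steps is counted by $C_{p,q}$ exactly when its jump is among its first $q$ steps.

### 2.4 The same recurrences hold for $F$

**Lemma 4.** *If $v\in B_{n-r}$ is obtained from $w\in B_n$ by deleting a paired cycle of size $r$ and relabelling, then $F(w)=D_r(1)\,F(v)$.*

*Proof.* We use induction on $r$. We may assume that the cycle is $(\!(nV)\!)$, so only M1 applies. A sequence of $j$ moves ending in $B_{n-1}$ amounts to cutting $V$ into $j$ nonempty consecutive pieces, each of which becomes a paired cycle. Lemma 3, the induction hypothesis and (2) give
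$$F(w)=\sum_je_j\,D_{r-1}(j)\,F(v)=D_r(1)\,F(v).\qquad∎$$

By Lemma 4 and (2), cutting a word of $r$ letters into $j$ paired cycles, in all possible ways, contributes the factor $D_r(j)$.

Now write $F_{p,q}=F(\gamma_{p,q})$. Let $q\ge1$ and $n=p+q$, and write the second cycle of $\gamma_{p,q}$ as $[nV]$. A sequence of moves from $\gamma_{p,q}$ to $B_{n-1}$ has three stages.

1. Some number $i\ge0$ of moves M2 cut the last $s$ letters of $V$ into $i$ paired cycles, where $0\le s<q$.
2. One move M3 or M4 puts $n$ into a paired cycle, say of size $r+1$.
3. Some number $j\ge0$ of moves M1 cut the other $r$ letters of that cycle into $j$ paired cycles.

Fix $s$ and the middle move. The sequence has $i+j+1$ moves, so by (4) the sum over stages 1 and 3 contributes the factor $L(s,r)$ in Lemma 3.

There is one move M3 for each $r$ with $s+r<q$, and it leaves balanced cycles of sizes $p$ and $q-1-s-r$. There are $2p$ moves M4, one for each $y\in\{\pm1,\dots,\pm p\}$. Each has $r=p+q-1-s$ and leaves no balanced cycle. Hence
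$$F_{p,q}=\sum_{s+r<q}L(s,r)\,F_{p,\,q-1-s-r}+2p\sum_{s<q}L(s,\,p+q-1-s).\tag{7}$$

For $p=0$ this is the recurrence (5), and $F_{0,0}=1$, so $F_{0,q}=W_q(0)$. For $p\ge1$ the initial value is therefore $F_{p,0}=F_{0,p}=W_p(0)$. By (5) and (6), the expression $W_p(0)W_q(0)+2p\,C_{p,q}$ also satisfies (7), and it has the same initial value. So
$$F_{p,q}=W_p(0)\,W_q(0)+2p\sum_{c\ge1}W_q(c)\,D_p(c).$$
By (3), $p\,D_p(c)=c\,W_p(-c)$. This proves Theorem 1. ∎

## 3. Proof of Corollary 2

For (i), take $m=2$ and $(x_1,x_2)=(x,1)$. Then for $c\ge0$,
$$W_p(-c)=\sum_a\binom pa\binom p{a+c}x^{p-a-c},\qquad W_q(c)=\sum_b\binom qb\binom q{b+c}x^{q-b}.$$
Substitute these in Theorem 1, and in the term $c=0$ replace $(a,b)$ by $(p-a,q-b)$.

For (ii), set every $x_i=1$. Then $W_r(c)=\binom{mr}{r+c}$, which gives the first formula. For the second, put
$$\beta_c=\binom{mp}{p-c}\binom{mq}{q+c},\qquad T_c=(p-c)(mq-q-c)\,\beta_c.$$
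The identity $k\binom Nk=(N-k+1)\binom N{k-1}$ gives $T_{c-1}=(mp-p+c)(q+c)\beta_c$. Hence $T_{c-1}-T_c=m(p+q)\,c\,\beta_c$, and
$$m(p+q)\sum_{c=1}^pc\,\beta_c=T_0-T_p=(m-1)pq\,\beta_0.$$

Parts (iii) and (iv) follow from (ii) and standard facts [S, §3.11]. A bounded graded poset of rank $n$ has $Z(2)$ elements and $\mu(\hat0,\hat1)=Z(-1)$. Its number of maximal chains is $n!$ times the coefficient of $m^n$ in $Z(m)$. ∎

**Example.** Theorem 1 gives $F_{2,1}=e_1^3+6e_1e_2+4e_3$. So $NC^{(B)}(2,1)$ has rank numbers $1,9,9,1$ and $28$ maximal chains. Its Hasse diagram therefore has $9+28+9=46$ edges, as found in [GNO, §3].

## 4. The further results of Goulden, Nica and Oancea

### 4.1 Connectivity

Colour the letters $\pm1,\dots,\pm p$ *outer* and the others *inner*. Let $a(w)$, $b(w)$ and $c(w)$ count the paired cycles of $w$ that have only outer letters, only inner letters, and letters of both colours. The number $c(w)$ is the *connectivity* of $w$.

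**Theorem 5** ([GNO, §4]). *The number of $w\le\gamma_{p,q}$ with $(a(w),b(w),c(w))=(a,b,c)$ is*
$$\max(1,2c)\binom pa\binom p{a+c}\binom qb\binom q{b+c}.$$
*The number with connectivity $c$ is $\max(1,2c)\binom{2p}{p-c}\binom{2q}{q-c}$.*

*Proof.* **Step 1: Section 2 with two sets of variables.** For any colouring of the pairs $\pm y$, put $\lambda(w)=\#\{\text{inner pairs}\}-b(w)$. Define $\tilde F$ like $F$, with $x_i^{\ell(w_i)}$ replaced by $x_i^{\ell(w_i)-\lambda(w_i)}\tilde x_i^{\lambda(w_i)}$. It is invariant under colour-preserving relabelling, and it equals $F$ when there are no inner letters. Write $\tilde e_d$ and $\tilde W$ for $e_d$ and $W$ in the variables $\tilde x_i$. We make three changes in Section 2.

*Lemma 3.* Let $n$ be inner and $v\in B_{n-1}$. Adding the cycle $(\!(n)\!)$ to $v$ does not change $\lambda$. The element $t_yv$ arises from $v$ by inserting $n$ into a cycle or by adding the cycle $[n]$. Neither operation changes $b$, so $\lambda(t_yv)=\lambda(v)+1$. Thus $1+xJ$ becomes $1+\tilde xJ$, and Lemma 3 holds for $\tilde F$ with $\tilde e_d$ in place of $e_d$.

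*Lemma 4.* Consider a paired cycle $(\!(U)\!)$ of one of two types:

- $U$ has only inner letters;
- $U$ consists of inner letters followed by outer letters, and no other cycle has an inner letter.

Then Lemma 4 holds for $\tilde F$, with the $k$th step of the descent weighted by $\tilde e$ or $e$ according as the $k$th letter of $U$ is inner or outer. If $U$ has no inner letter, this is Lemma 4 itself. Otherwise repeat its proof with $n$ the first letter of $U$. Delete the pieces from left to right, so that each is of one of the two types when its turn comes. The identities (2) remain valid with these weights, because they only cut walks into consecutive parts.

*Recurrence (7).* The pieces cut in stage 1, and those cut after a move M3, have only inner letters. Delete them first. After a move M4, the letter $n$ is followed by $q-1-s$ inner letters and then $p$ outer letters, and we delete the pieces from left to right. So (7) holds for $\tilde F$ with every step weighted by $\tilde e$, except that the last $p$ steps in the last sum are weighted by $e$. The steps reversed in (4) all carry $\tilde e$, so the reversal still preserves weights.

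The same weights arise in (5) and (6) when the first $q$ steps of a walk carry $\tilde e$ and the remaining steps carry $e$. As before, we conclude that
$$\tilde F(\gamma_{p,q})=W_p(0)\,\tilde W_q(0)+\sum_{c\ge1}2c\,W_p(-c)\,\tilde W_q(c).\tag{8}$$

**Step 2: for $m=2$, the index $c$ in (8) is the connectivity.** Let $\gamma=\gamma_{p,q}=ww'$ be a minimal factorization. Let $(a,b,c)$ and $(a',b',c')$ be the statistics of $w$ and $w'$. By (1), these six numbers sum to $p+q$.

Suppose $w$ sends exactly $k$ outer pairs to inner pairs, and hence $k$ inner pairs to outer pairs. Since $\gamma$ preserves colours, $(w')^{-1}=\gamma^{-1}w$ changes the colour of the same pairs. Every two-coloured cycle of $w$ or $w'$ contains one of these $k$ outer pairs, so $c\le k$ and $c'\le k$.

Let $B_{p+q}$ act on $\mathbb R^{p+q}$ by permuting the signed basis vectors $\varepsilon_y$, where $\varepsilon_{-y}=-\varepsilon_y$. A paired cycle $(\!(U)\!)$ fixes $\sum_{y\in U}\varepsilon_y$. The outer paired cycles of $w$ and $w'$ avoid the $k$ outer pairs above. Their fixed vectors thus span subspaces of dimensions $a$ and $a'$ in a space of dimension $p-k$. These subspaces meet in $0$, because $\gamma$ fixes no nonzero vector. So $a+a'\le p-k$, and likewise $b+b'\le q-k$.

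The sum of these four inequalities is an equality, so each is an equality. Thus $c=c'=k$, $a'=p-a-c$ and $b'=q-b-c$. The factorization therefore contributes
$$x_1^{p-a-c}\,x_2^{a}\,\tilde x_1^{q-b}\,\tilde x_2^{b+c}$$
to $\tilde F(\gamma)$. This monomial determines $(a,b,c)$, and its coefficient in (8) is the first number claimed. Setting all variables to $1$ in the $c$th term of (8) gives the second. ∎

### 4.2 Several circles

Put $K_{p,q}=2p\,C_{p,q}=F_{p,q}-W_p(0)W_q(0)$. This is symmetric in $p$ and $q$.

**Theorem 6** (cf. [GNO, §6]). *If $\gamma$ consists of balanced cycles of sizes $n_1,\dots,n_k$, then*
$$F(\gamma)=\sum_M\ \prod_{\{i,j\}\in M}K_{n_i,n_j}\prod_{i\ \text{unmatched}}W_{n_i}(0),$$
*where $M$ runs over the partial matchings of $\{1,\dots,k\}$.*

*Proof.* Put $q=n_k$. Let $\delta$ be $\gamma$ without its last cycle, and let $\delta_i$ be $\delta$ without its $i$th cycle. The only change in the derivation of (7) is that M4 may use any cycle of $\delta$, leaving the others in place. So the last term of (7) becomes
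$$\sum_{i<k}2n_i\,F(\delta_i)\sum_{s<q}L(s,\,n_i+q-1-s).$$
By (5), (6) and induction on $q$,
$$F(\gamma)=F(\delta)\,W_q(0)+\sum_{i<k}F(\delta_i)\,K_{n_i,q}.$$
The theorem follows by induction on $k$. ∎

Together with Lemma 4, this evaluates $F(w)$ for every signed permutation $w$.

## Appendix: permutations and partitions

In [GNO], an element $w\le\gamma=\gamma_{p,q}$ is recorded as the partition of the letters into orbits of $w$, with all balanced cycles merged into one block. The poset $NC^{(B)}(p,q)$ is the set of these partitions, ordered by refinement. We check that this is the order used above. The argument is a special case of one due to Brady and Watt [BW].

Let $n=p+q$, and let $\operatorname{Fix}w\subseteq\mathbb R^n$ be the fixed space of $w$ as a signed permutation matrix. It has one basis vector for each paired cycle, so its codimension is $\ell(w)$ by (1). Write $\xi_{-y}=-\xi_y$ for $\xi\in\mathbb R^n$. Two letters $y,z$ lie in the same block exactly when $\xi_y=\xi_z$ for all $\xi\in\operatorname{Fix}w$. So it suffices to show that, for $u,v\le\gamma$,
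$$u\le v\iff\operatorname{Fix}v\subseteq\operatorname{Fix}u.$$

If $u\le v$, then $\operatorname{Fix}u\cap\operatorname{Fix}(u^{-1}v)$ lies in $\operatorname{Fix}v$ and has codimension at most $\ell(v)$ in $\mathbb R^n$. It therefore equals $\operatorname{Fix}v$, which gives the inclusion.

Conversely, suppose $\operatorname{Fix}v\subseteq\operatorname{Fix}u$. The invertible map $1-\gamma$ agrees with $1-u$ on $\operatorname{Fix}(u^{-1}\gamma)$. So it maps this space into $\operatorname{im}(1-u)=(\operatorname{Fix}u)^\perp$. It maps onto, because both spaces have dimension $\ell(u)$. The same holds for $v$, and hence $\operatorname{Fix}(u^{-1}\gamma)\subseteq\operatorname{Fix}(v^{-1}\gamma)$.

Now $u$ and $v$ both act as $\gamma$ on $\operatorname{Fix}(u^{-1}\gamma)$, and both act as the identity on $\operatorname{Fix}v$. These two spaces meet in $0$, and $u^{-1}v$ fixes both. Therefore $n-\ell(u^{-1}v)\ge\ell(u)+n-\ell(v)$. With the triangle inequality, this gives $u\le v$. ∎

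## References

[BG] J. Bouttier and E. Guitter, On irreducible maps and slices, *Combin. Probab. Comput.* 23 (2014).

[BS] M. Bousquet-Mélou and G. Schaeffer, Enumeration of planar constellations, *Adv. Appl. Math.* 24 (2000).

[BW] T. Brady and C. Watt, A partial order on the orthogonal group, *Comm. Algebra* 30 (2002).

[CPZ] E. Cainelli, G. Paolini and R. Zaccaria, Noncrossing combinatorics of quasi-Coxeter elements, arXiv:2610.11728.

[DM] A. Dvoretzky and T. Motzkin, A problem of arrangements, *Duke Math. J.* 14 (1947).

[E] P. H. Edelman, Chain enumeration and non-crossing partitions, *Discrete Math.* 31 (1980).

[F] V. Féray, On complete functions in Jucys–Murphy elements, arXiv:1009.0144.

[GGN] I. P. Goulden, M. Guay-Paquet and J. Novak, Monotone Hurwitz numbers in genus zero, arXiv:1204.2618.

[GNO] I. P. Goulden, A. Nica and I. Oancea, Enumerative properties of $NC^{(B)}(p,q)$, *Ann. Comb.* 15 (2011); arXiv:0708.2212.

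[J] A.-A. A. Jucys, Symmetric polynomials and the center of the symmetric group ring, *Rep. Math. Phys.* 5 (1974).

[Kr] G. Kreweras, Sur les partitions non croisées d'un cycle, *Discrete Math.* 1 (1972).

[KSS] J. S. Kim, S. Seo and H. Shin, Annular noncrossing permutations and minimal transitive factorizations, arXiv:1201.5703.

[MN] S. Matsumoto and J. Novak, Jucys–Murphy elements and unitary matrix integrals, arXiv:0905.1992.

[NO] A. Nica and I. Oancea, Posets of annular non-crossing partitions of types B and D, *Discrete Math.* 309 (2009); arXiv:0705.3076.

[R] V. Reiner, Non-crossing partitions for classical reflection groups, *Discrete Math.* 177 (1997).

[S] R. P. Stanley, *Enumerative Combinatorics*, Vol. 1, Cambridge University Press, 1997.
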